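# The exponential kernel of a semi-algebraic set: global continuation, transcendence and closed forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putinar showed that the exponential kernel of an extremal solution of the planar $L$-problem of moments continues analytically to a slit domain, and he asked for a closed expression. We continue the kernel of any bounded semi-algebraic set along all paths avoiding finitely many lines, and compute its divisor and monodromy. We deduce a dichotomy. The kernel is algebraic if the boundary bounds in its complexification. Otherwise it satisfies no linear differential equation with polynomial coefficients, and it cannot be expressed by elementary functions, abelian integrals and their inverses. We also give closed formulas in genus zero and for ovals of genus one, and classify the domains with rational kernel. Finally, we remove the domination hypothesis from Putinar's characterization of exponential kernels.

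## 1. Previous results

For a bounded measurable set $\Omega\subset\mathbb C$ put

$$\Phi(z,w)=-\frac1\pi\int_\Omega\frac{dA(\zeta)}{(\zeta-z)(\bar\zeta-w)},\qquad E=E_\Omega=e^{\Phi}\qquad(z,\bar w\notin\overline\Omega).$$

Our $w$ is the $\bar w$ of [P2]. The extremal solutions of the truncated $L$-problem on a compact set $K$ are, up to normalization, the indicator functions of the sets $K\cap\{p>0\}$, with $p$ a real polynomial.

The main continuation theorem of [P2] (Theorems 3.7 and 4.1) concerns domains with algebraic boundary. It says that $E$ continues into $\Omega$ after making cuts that render the Schwarz function single valued. Section 4 of [P2] ends by asking for a closed expression for $E$.

The best related results I know are the following.

* **Continuation.** Gustafsson and Putinar [GP1] proved that $E$ continues across the boundary exactly when the Cauchy transform $\mathcal C(z)=\frac1\pi\int_\Omega(z-\zeta)^{-1}dA$ does.
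* **Explicit kernels.** $E$ is rational for quadrature domains [P1]. Gustafsson and Tkachev [GT2] extended the computation to multi-sheeted algebraic domains.
* **Rationality.** In [GT1] they proved that $E$ is not rational for certain lemniscate domains. They asked whether $E$ can be rational, in part or all of the complement, for domains that are not simple modifications of quadrature domains.
* **Algebraicity.** Building on [PRY], Hägg and Shapiro [HS] treated a single smooth algebraic oval whose Schwarz function has two-transitive monodromy. In that case $\mathcal C$ is algebraic if and only if the oval separates its complexification. Since $E=1-\mathcal C(z)/w+O(w^{-2})$, this also gives a necessary condition for $E$ to be algebraic in that case.
* **Characterization.** Theorem 5.1 of [P2] characterizes exponential kernels by two kernel inequalities. Every variant in [GP2, Theorem 3.1] also includes a domination inequality in addition to positivity.

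## 2. New results

### Notation

Unless stated otherwise, $\Omega\neq\emptyset$ is a bounded semi-algebraic set equal to the interior of its closure. Every bounded semi-algebraic set of positive area agrees with such a set up to measure zero. We allow $\Omega$ to be disconnected and its boundary to be singular. A *hole* is a component of $\widehat{\mathbb C}\setminus\overline\Omega$, including the one containing $\infty$. We write $A^*=\{\bar a:a\in A\}$.

Let $V=\{Q=0\}\subset\mathbb C^2$, with $Q$ reduced, be the Zariski closure of $\{(\zeta,\bar\zeta):\zeta\in\partial\Omega\}$. Let $X=X_1\sqcup\dots\sqcup X_r$ be its compact normalization. The coordinates $x,y$ are nonconstant meromorphic functions on each $X_i$, of total degree $n=\deg_wQ$.

The map $(x,y)\mapsto(\bar y,\bar x)$ induces an antiholomorphic involution $\sigma$ of each $X_i$, with fixed set $X_i(\mathbb R)$. Classically, $X_i\setminus X_i(\mathbb R)$ is either connected or consists of two halves. In the second case $\sigma$ exchanges the halves, and each has boundary $X_i(\mathbb R)$.

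The positively oriented boundary of $\Omega$ lifts to a 1-chain $\gamma=\sum\gamma_i$ in $X(\mathbb R)$. Call $\Omega$ **dividing** if each $\gamma_i$ is the oriented boundary of a half $X_i^+$ of $X_i$. In that case put $X^+=\bigcup X_i^+$.

Define

$$B=\{z\in\mathbb C: Q(z,\cdot)\text{ has fewer than $n$ distinct roots}\},\qquad \Lambda=\mathbb C\setminus B.$$

The set $B$ is finite. Let $Z$ be the set of poles of $x$ or $y$, and put $X^\circ=X\setminus(Z\cup\operatorname{supp}\partial\gamma)$.

Over $\Lambda$ the map $x$ is an unramified covering. Its local sections are denoted $P_1(z),\dots,P_n(z)$, and the values $S_j(z)=y(P_j(z))$ are finite and distinct. Each point of $V$ over $\Lambda$ thus has one preimage in $X$. Since $\gamma$ projects to a cycle in $V$, it follows that $P_j(z)\in X^\circ$. Symmetrically, for $w\in\Lambda^*$ let $R_k(w)\in X^\circ$ be the points of $y^{-1}(w)$, and put $T_k(w)=x(R_k(w))$.

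For a path $c$ in $X^\circ$ with endpoints off $\gamma$, let $N(c)$ be its signed number of crossings of $\gamma$. A crossing from right to left counts $+1$. This number is invariant under homotopy in $X^\circ$ with fixed endpoints. For a path $\alpha$ in $\Lambda$ ending at $x(P)$, let $N_\alpha(P)$ be the crossing number of the $x$-lift of $\alpha$ ending at $P$. Such numbers are used for Cauchy integrals in [PRY, HS].

Fix holes $U,U'$ and base points $z_0\in U\cap\Lambda$, $\bar w_0\in U'\cap\Lambda$.

### Statements

**Theorem A (global continuation).**

1. The germ of $E$ at $(z_0,w_0)$ continues meromorphically along every path $(\alpha,\bar\beta)$ in $\Lambda\times\Lambda^*$. Every branch is holomorphic and nonzero off $V$.
2. If the path ends at $(x(P),y(P))$ with $P\notin\gamma$, the continued germ has order $N_\alpha(P)+N_\beta(\sigma P)$ along $V$.
3. Continuation along a loop $\alpha$ in the first variable multiplies $E$ by
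$$c\prod_j(w-S_j(z))^{N_\alpha(P_j(z_0))},$$
where $c\ne0$ is a constant.

If $\alpha$ and $\beta$ enter $\Omega$ once and stay there, all crossing numbers are $0$ or $1$, so there are no poles. This is the situation of [P2, Theorem 3.7].

Call a function of $z$ **of abelian type** if, on some disc, it lies in a field of meromorphic functions obtained from $\mathbb C(z)$ by finitely many steps of two kinds:

* a finite algebraic extension;
* an extension $\mathbb F\subset\mathbb F(t,a,b)$ with $a\,t'=b\,g'$, where $g\in\mathbb F$, $a\neq0$ is algebraic over $\mathbb C(t)$, and $b$ is algebraic over $\mathbb C(g)$.

This class contains everything built by arithmetic and composition from algebraic functions, their primitives, and the inverses of those primitives. In particular it contains all elementary and all elliptic functions.

**Theorem B (dichotomy).** Fix $w\in(U'\cap\Lambda)^*$ with $Q(b,w)\ne0$ for all $b\in B$. This excludes only finitely many points of $U'^*$. The following are equivalent.

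* (a) $\Omega$ is dividing.
* (b) $E$ is algebraic on $U\times U'^*$.
* (c) $E(\cdot,w)|_U$ is of abelian type.
* (d) $E(\cdot,w)|_U$ satisfies a nontrivial homogeneous linear differential equation with polynomial coefficients.

When they hold,

$$E=c\;\frac{\prod_{y(P)=w}(z-x(P))}{\prod_{x(P)=z}(w-y(P))}\cdot\frac{\prod_{x(P)=\infty}(w-y(P))}{\prod_{y(P)=\infty}(z-x(P))}.\tag{1}$$

The products run over $P\in X^+$ with multiplicity, and infinite factors are omitted.

The implication (a)⇒(b) is essentially the computation of [GT2]. The new content is that each of (b), (c), (d) implies (a), with no assumption on smoothness, connectivity or monodromy.

**Corollary.** Conditions (a)–(d) all fail for:

1. every extremal set $K\cap\{p>0\}$ such that $K$ is compact and semi-algebraic, $p$ vanishes at an interior point of $K$, and $p$ defines a nonsingular complex projective curve of degree at least $3$;
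2. the sets $|\zeta^m-1|<\lambda$ with $m\ge2$ and $0<\lambda\neq1$;
3. every polygon.

The degree bound in item 1 is sharp, since ellipses are dividing. For $\lambda>1$, item 2 is the example that [GT1] points out is not covered by its non-rationality theorem.

Further special functions are therefore needed to answer Putinar's question. In low genus they can be named.

**Theorem C (closed forms).** Let $|z|,|w|$ be large.

1. Suppose every $X_i$ has genus $0$. Cut $\gamma$ into arcs $e$ parametrized over $[0,1]$ by rational functions $x_e,y_e$. Then
$$-2\pi i\,\Phi=\sum_e\Big(\log\Big(1-\frac{y_e(0)}w\Big)\log\frac{z-x_e(1)}{z-x_e(0)}+\sum_{a,b\in\mathbb C}\operatorname{ord}_a(x_e-z)\operatorname{ord}_b(y_e-w)\,G(a,b)\Big).$$
Here $G(b,b)=\frac12\log^2(1-1/b)$ and, for $a\ne b$,
$$G(a,b)=\Big[\log\Big(1-\frac tb\Big)\log\frac{t-a}{b-a}+\operatorname{Li}_2\frac{t-b}{a-b}\Big]_{t=0}^{1}.$$
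The branches are continuous in $t$, $\log(1-t/b)$ vanishes at $t=0$, and $d\operatorname{Li}_2(s)=-\log(1-s)\,ds/s$ for the branch of $\log(1-s)$ used in the first term.

2. Let $x$ be meromorphic on $\mathbb C^\times$ with $x(qt)=x(t)$, where $q$ is real and $0<|q|<1$. Suppose $x$ maps the unit circle $\mathbb T$ bijectively onto $\partial\Omega$, preserving orientation. Put $y(t)=\overline{x(1/\bar t)}$. Then
$$E(z,w)=\prod_{|q|<|a|,|b|<1}\Gamma(qa/b;q,q)^{\operatorname{ord}_a(x-z)\operatorname{ord}_b(y-w)},$$
where $\Gamma(qs;q,q)=\prod_{m\ge1}\big(\frac{1-q^m/s}{1-q^ms}\big)^m$ is Ruijsenaars' elliptic gamma function.

In the remaining cases I do not have a formula in named functions. Formula (4) below expresses $d\log E$ by abelian integrals in every genus.

By a *quadrature domain* we mean a connected semi-algebraic open set $D\subset\widehat{\mathbb C}$, with nonempty exterior and $\infty\notin\partial D$, carrying a meromorphic function $S$ with boundary values $\bar\zeta$. For bounded $D$ this is the usual notion [AS]. The next theorem answers the question of [GT1].

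**Theorem D (rational kernels).** Let $\Omega$ be a bounded connected open set. Assume it is either semi-algebraic as above or bounded by finitely many disjoint piecewise $C^1$ Jordan curves.

1. $E$ is rational on $U\times U^*$ if and only if there are holes $D_1,\dots,D_m\neq U$ ($m\ge0$), each a quadrature domain, such that $\Omega\cup D_1\cup\dots\cup D_m$ agrees up to measure zero with a quadrature domain $D_0$.
2. This holds for every hole $U$ if and only if $\Omega$ is a quadrature domain or every hole is a round disc on the sphere.
3. If the same rational function serves for all holes, then $\Omega$ is a quadrature domain.

The last result is independent of the others. For $g:\mathbb D\to[0,1]$, define $E_g$ as above, using $g\,dA$ in place of $dA|_\Omega$.

**Theorem E (one inequality suffices).** Let $E$ be holomorphic and zero-free on $(\widehat{\mathbb C}\setminus\overline{\mathbb D})^2$, with $E(\infty,\cdot)=E(\cdot,\infty)=1$. Put

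$$F(a,b;c,d)=\frac{E(a,d)E(c,b)-E(a,b)E(c,d)}{(c-a)(d-b)E(a,d)}.$$

Then $E=E_g$ for some measurable $g:\mathbb D\to[0,1]$ if and only if $F\succeq0$, meaning that all matrices $\big(F(a_k,b_k;\bar b_l,\bar a_l)\big)_{k,l}$ are positive semidefinite.

## 3. Proof of Theorem A

Differentiating under the integral and applying Stokes' theorem gives

$$\partial_z\Phi=-\frac1{2\pi i}\int_\gamma\frac{dy}{(x-z)(y-w)},\qquad \partial_w\Phi=\frac1{2\pi i}\int_\gamma\frac{dx}{(x-z)(y-w)}.\tag{2}$$

**A function with jump $1$ across $\gamma$.** Each component of $X^\circ$ is an affine curve. By the algebraic de Rham theorem there is a meromorphic differential $\eta$ on $X$, holomorphic on $X^\circ$, with $\int_c\eta=-N(c)$ for every loop $c$. Using Riemann–Roch and allowing poles in $Z$, subtract an exact differential so that the poles of $\eta$ on $\operatorname{supp}\partial\gamma$ are at most simple.

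Choose a base point off $\gamma$ in each component of $X^\circ$. Put

$$u(P)=\int_c\eta+N(c),$$

where $c$ runs from the base point to $P$. Then:

* $u$ is single valued and meromorphic on $X\setminus\gamma$, with poles only in $Z$;
* $u_{\rm left}-u_{\rm right}=1$ along $\gamma$, and $u$ grows at most logarithmically at $\operatorname{supp}\partial\gamma$;
* a germ of $u$ continues holomorphically along every path $c$ in $X^\circ$, and the result is $u-N(c)$.

Let $\omega$ be a meromorphic differential without poles on $\gamma$. The residue theorem on $X$ cut along $\gamma$ gives

$$\frac1{2\pi i}\int_\gamma\omega=\sum_{P\notin\gamma}\operatorname{Res}_P(u\omega).\tag{3}$$

Indeed, circles of radius $\varepsilon$ about the points of $\operatorname{supp}\partial\gamma$ contribute only $O(\varepsilon|\log\varepsilon|)$.

**The differential of $\Phi$.** Put $u_j(z)=u(P_j(z))$ and $v_k(w)=u(R_k(w))$. Apply (3) to (2), for $(z,w)\notin V$ near $(z_0,w_0)$. The poles lie among the $P_j$, the $R_k$ and $Z$, and we obtain

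$$d\Phi=\sum_k v_k(w)\,d\log(z-T_k(w))-\sum_j u_j(z)\,d\log(w-S_j(z))+\varrho.\tag{4}$$

The form $\varrho$ collects the residues at $Z$. At $P\in Z$, the Taylor coefficients of $1/(x-z)$ are polynomials in $z$ if $x(P)=\infty$. Otherwise they are polynomials in $1/(x(P)-z)$, and $x(P)\in B$. The analogous statement holds for $y$. So $\varrho$ is a rational 1-form, holomorphic on $\Lambda\times\Lambda^*$.

**Continuation.** The functions $S_j,T_k,u_j,v_k$ are holomorphic on the universal cover of $\Lambda\times\Lambda^*$. Hence (4) extends to a closed meromorphic 1-form there, holomorphic off the preimage of $V$.

Consider a point over $(x(P),y(P))\in V$. There are unique $j,k$ with $P=P_j=R_k$. The germs $S_j$ and $T_k$ are mutually inverse, so $z-T_k(w)$ is a unit times $w-S_j(z)$. On the curve $w=S_j(z)$, the function $v_k(w)-u_j(z)$ is the difference of two branches of $u$. It is therefore a constant integer $m$. Consequently

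$$d\Phi=m\,d\log(w-S_j(z))+\text{a closed holomorphic form}.$$

Thus the exponentials of local primitives of $d\Phi$ are meromorphic everywhere, and they are unique up to constant factors. This proves part 1.

The continued value of $u_j$ is $u(P)-N_\alpha(P)$. The $y$-lift of $\bar\beta$ ending at $P$ is the image under $\sigma$ of the $x$-lift of $\beta$ ending at $\sigma P$. Since $\sigma$ exchanges the two sides of $\gamma$, the continued value of $v_k$ is $u(P)+N_\beta(\sigma P)$. Their difference is $m$, which proves part 2.

A loop $\alpha$ permutes the terms of the second sum in (4) and replaces $u_j$ by $u_j-N_\alpha(P_j)$. Integrating and exponentiating proves part 3. ∎

## 4. Proof of Theorem B and the Corollary

### The dividing case

Take $u=\mathbf 1_{X^+}$ in (4). At $P\in Z$, the form $\frac{dy}{(x-z)(y-w)}$ has residue $0$ if $x(P)=\infty$. Otherwise its residue is $\mu/(z-x(P))$, where $\mu$ is the order of the pole of $y$ at $P$. The other form in (2) is treated symmetrically. Integrating (4) gives (1), so (a) implies (b).

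If (b) holds, then $E(\cdot,w)$ is algebraic, which gives (c) and (d).

From now on assume that $\Omega$ is not dividing. We show that (c) and (d) fail. Work on an arbitrary small disc $\Delta\subset U\cap\Lambda$ on which $Q(\cdot,w)\ne0$. Put $\ell_j=\log(w-S_j)$, and let $W$ be the complex span of the $u_j$ and $\ell_j$. Every element of $W$ has an algebraic derivative.

### Two lemmas

**Lemma 1.** There are an index $j$ and a loop $\alpha$ in $\Lambda$, based in $\Delta$, such that all lifts of $\alpha$ are closed and $N_\alpha(P_j)\ne0$. The loop can be chosen to avoid any given finite set. The function $u_j$ is not algebraic.

*Proof.* Suppose $N$ vanishes on all loops in $X^\circ$. Then we may take $\eta=0$, so $u$ is locally constant, with jump $1$ across $\gamma$. Since $\gamma_i\neq0$, each $X_i\setminus X_i(\mathbb R)$ has two halves, on which the values of $u$ differ by $1$. Thus $u$ jumps across every real arc, and $\gamma_i$ is the oriented boundary of the half where $u$ is larger. This makes $\Omega$ dividing, a contradiction.

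So some loop $c$ has $N(c)\ne0$. Move its base point to a point $P_j$ over $\Delta$, and perturb it off the relevant finite set. A suitable power $\alpha$ of $x\circ c$ has all lifts closed. Continuation along $\alpha^m$ sends $u_j$ to $u_j-mN_\alpha(P_j)$, so $u_j$ has infinitely many branches. ∎

**Lemma 2.** For each $j$ there is a linear functional $\varphi_j$ on $W$ with $\varphi_j(\ell_j)\ne0$ that vanishes on all $u_i$, on $\ell_i$ for $i\ne j$, and on all algebraic elements of $W$.

*Proof.* The component of $X$ containing $P_j$ contains a point $R$ with $y(R)=w$. Our choice of $w$ gives $x(R)\in\Lambda$. Choose a path in $\Lambda$ that carries $P_j$ to $R$ and meets no zero of $Q(\cdot,w)$ before its endpoint.

Let $\varphi_j(A)$ be the residue at $x(R)$ of the continuation of $A'$ along this path. At the endpoint all $u_i'$ are holomorphic, and $S_j$ is the only branch equal to $w$. Finally, the derivative of an algebraic function has no residue. ∎

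### Failure of (d)

Suppose a linear differential equation exists. Choose $\alpha$ as in Lemma 1, avoiding the singularities of the equation and the zeros of $Q(\cdot,w)$. By Theorem A, continuation along $\alpha^m$ sends $E$ to $Eh^m$, where

$$h=c\prod_i(w-S_i)^{N_\alpha(P_i)}.$$

By Lemma 2, $h$ is nonconstant. So the solutions $Eh^m$, $m\ge0$, are linearly independent, which is impossible.

### Failure of (c)

We use the method of invariant differentials of Ax [A] and Rosenlicht [R].

Suppose $E(\cdot,w)$ is of abelian type. After shrinking $\Delta$, we can extend its tower by allowed steps to a field $\mathbb F$ containing $\Phi(\cdot,w)$ and all $S_j,u_j,\ell_j$. This field is closed under $d/dz$, and its constants are $\mathbb C$.

Consider Kähler differential forms of $\mathbb F$ over $\mathbb C$. Write $\delta$ for the exterior derivative and $\iota$ for contraction with $d/dz$, so that $\iota\,\delta f=f'$. Recall that $\delta f\wedge\delta g=0$ exactly when $f$ and $g$ are algebraically dependent. Let $I$ be the complex vector space of 1-forms $\theta$ satisfying

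$$\iota\theta=0,\qquad \iota\,\delta\theta=0.$$

**Lemma 3.** Elements of $I$ that are linearly independent over $\mathbb C$ are linearly independent over $\mathbb F$. Every element of $I$ is closed.

*Proof.* For $\theta\in I$ we have $\iota\,\delta(f\theta)=f'\theta$. Apply $\iota\delta$ to a shortest relation $\theta_1+\sum_{i>1}f_i\theta_i=0$. Minimality forces every $f_i'=0$, so the relation has constant coefficients. This proves the first claim.

Let $t_1,\dots,t_s$ be those generators $t$ in the tower that are transcendental over the preceding field. Then $\delta z,\delta t_1,\dots,\delta t_s$ is a basis of the 1-forms. Each corresponding step supplies a form $a_i\,\delta t_i-b_i\,\delta g_i$. This form is closed and is killed by $\iota$, so it lies in $I$.

These $s$ forms are triangular with respect to the basis, so they are an $\mathbb F$-basis of $\ker\iota$. By the first claim they are a $\mathbb C$-basis of $I$. ∎

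For $A\in W$ put $\theta(A)=\delta A-A'\delta z$. This form is closed, because $A'$ is algebraic, and it lies in $I$. If $\theta(A)=0$, then $A$ is algebraic. Hence each $\varphi_j$ descends to $\theta(W)$.

By (4), $\Phi'=f-\sum_j u_j\ell_j'$ with $f\in\mathbb C(z)$. Define

$$\Theta=\delta\Phi-\Phi'\delta z+\sum_j\ell_j\,\theta(u_j).$$

Then $\iota\Theta=0$. Since $f$ and the $\ell_j'$ are algebraic over $\mathbb C(z)$,

$$\delta\Theta=\sum_j\delta u_j\wedge\ell_j'\,\delta z+\sum_j\delta\ell_j\wedge\theta(u_j)=\sum_j\theta(\ell_j)\wedge\theta(u_j).$$

The right side is killed by $\iota$, so $\Theta\in I$. Lemma 3 now gives

$$\sum_j\theta(\ell_j)\wedge\theta(u_j)=0.$$

By the independence assertion of Lemma 3, this identity already holds in $\bigwedge^2_{\mathbb C}\theta(W)$. Contracting it with $\varphi_j$ gives $\theta(u_j)=0$ for every $j$. So every $u_j$ is algebraic, contradicting Lemma 1. Theorem B is proved. ∎

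### Proof of the Corollary

Write $\zeta=s+it$. In case 1 the curve $p=0$ is a component of $V$, say with normalization $X_1$. The form $\omega=ds/p_t=-dt/p_s$ is holomorphic on $X_1$, because the projective curve is nonsingular of degree at least $3$.

Along $\gamma_1$ the set $\Omega$ lies on the side $p>0$, so there $\omega=|d\zeta|/|\nabla p|$. Thus $\int_{\gamma_1}\omega>0$. By Stokes' theorem $\gamma_1$ is not a boundary.

In case 2 the curve $(x^m-1)(y^m-1)=\lambda^2$ is nonsingular in $\mathbb P^1\times\mathbb P^1$. Indeed, an affine singular point would force $x=y=0$ and $\lambda=1$, and the curve meets each line at infinity in $m$ distinct points. Since $m\ge2$, the form $dx/Q_y$ is holomorphic on this curve. It is a constant multiple of $ds/p_t$ for $p=\lambda^2-|\zeta^m-1|^2$, so the same argument applies.

In case 3, the real locus of a line contains its point at infinity, which is not on $\gamma$. ∎

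## 5. Closed forms and an example

### Proof of Theorem C

For large $|z|,|w|$, Stokes' theorem gives

$$\Phi=-\frac1{2\pi i}\int_\gamma\log(1-y/w)\,d\log(x-z).\tag{5}$$

For part 1, substitute

$$1-\frac{y_e(t)}w=\Big(1-\frac{y_e(0)}w\Big)\prod_b\Big(1-\frac tb\Big)^{\operatorname{ord}_b(y_e-w)},\qquad d\log(x_e-z)=\sum_a\frac{\operatorname{ord}_a(x_e-z)}{t-a}\,dt.$$

Differentiating the bracket that defines $G$ shows that $G(a,b)=\int_0^1\log(1-t/b)\frac{dt}{t-a}$. The same identity is immediate for $a=b$. This proves part 1.

For part 2, put

$$I_k=\frac1{2\pi i}\int_{\mathbb T}t^k\,d\log(x-z),\qquad J_k=\frac1{2\pi i}\int_{\mathbb T}t^k\,d\log(y-w).$$

Then $I_0=J_0=0$. Periodicity and the residue theorem on $|q|<|t|<1$ give

$$(1-q^k)I_k=\sum_a\operatorname{ord}_a(x-z)\,a^k,\qquad (1-q^k)J_k=\sum_b\operatorname{ord}_b(y-w)\,b^k.$$

On $\mathbb T$ we have $\log(1-y/w)=\text{const}+\sum_{k\ne0}J_{-k}t^k/k$. So (5) becomes

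$$\Phi=-\sum_{k\neq0}\frac{I_kJ_{-k}}k=\sum_{a,b}\operatorname{ord}_a(x-z)\operatorname{ord}_b(y-w)\sum_{k\ge1}\frac{q^k\big((a/b)^k-(b/a)^k\big)}{k(1-q^k)^2}.$$

The inner series converges because $|q|<|a/b|<|q|^{-1}$. It equals $\log\Gamma(qa/b;q,q)$. ∎

### The Cauchy transform does not detect the dichotomy

**Proposition.** There is a Jordan domain with smooth algebraic boundary that is not dividing, although its exterior Cauchy transform is algebraic.

So the monodromy hypothesis in the Hägg–Shapiro criterion cannot simply be omitted, whereas Theorem B needs none.

*Proof.* Let $\tau=i\varepsilon$ with $\varepsilon>0$ small, and put

$$q=\tau^2,\qquad f(s)=\frac s{1-s^2},\qquad x(t)=\sum_{k\in\mathbb Z}f(\tau^kt/2),\qquad y(t)=\overline{x(1/\bar t)}.$$

As $\varepsilon\to0$, $x(t)\to f(t/2)$ uniformly near $\mathbb T$. Since $f$ is univalent in $\mathbb D$, the curve $x(\mathbb T)$ bounds a smooth Jordan domain $\Omega$ for small $\varepsilon$.

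On the torus $Y=\mathbb C^\times/q^{\mathbb Z}$ the function $x$ has four simple poles. Since $f(-1/s)=f(s)$, it is invariant under the group of four maps

$$t,\quad \tau t,\quad -4/t,\quad -4\tau/t.$$

So $\mathbb C(Y)/\mathbb C(x)$ is Galois with this group. The corresponding group for $y$ consists of

$$t,\quad -\tau t,\quad -1/(4t),\quad \tau/(4t).$$

For $\varepsilon<1/16$ the two groups intersect trivially. Hence $\mathbb C(x,y)=\mathbb C(Y)$ and $X=Y$. The circle $\gamma=\mathbb T$ does not separate $Y$, so $\Omega$ is not dividing.

Since $x$ is odd and $\bar\tau=-\tau$, we have $y(\tau t)=-y(t)$. Thus $\omega=y\,dx/(z-x)$ changes sign under $t\mapsto\tau t$. Stokes' theorem gives $\mathcal C(z)=\frac1{2\pi i}\int_{\mathbb T}\omega$, and therefore

$$2\,\mathcal C(z)=\frac1{2\pi i}\Big(\int_{|t|=1}\omega-\int_{|t|=\varepsilon}\omega\Big)=\sum_{\varepsilon<|t|<1}\operatorname{Res}_t\omega.$$

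Each residue is an algebraic function of $z$. ∎

## 6. Proof of Theorem D

**Reduction to the semi-algebraic case.** Let $\Omega$ be bounded by disjoint piecewise $C^1$ Jordan curves. Suppose $E=A_1/A_2$ on $U\times U^*$, with nonzero polynomials $A_1,A_2$. By Fatou's lemma, $E(z,\bar z)\to0$ at every smooth boundary point. So $A_1(\zeta,\bar\zeta)=0$ on $\partial U$, and $U$ is semi-algebraic.

Take a large disc $\Delta\supset\overline\Omega$, and put $\Omega_1=\Delta\setminus\overline U$ and $H=\Omega_1\setminus\overline\Omega$. Then $A_2E_{\Omega_1}=A_1E_H$ on $U\times U^*$. Let $Q_1,B_1$ be the data of Section 2 for $\Omega_1$.

Let $\zeta\notin B_1$ be a smooth point of $\partial\Omega\setminus\partial U$. Continue the identity along $(\alpha,\bar\alpha)$, where $\alpha$ runs from $U$ through $\Omega$ to $\zeta$ and avoids $B_1$. The function $E_H$ tends to $0$ at the endpoint. By Theorem A, the continuation of $E_{\Omega_1}$ is holomorphic and nonzero there unless $Q_1(\zeta,\bar\zeta)=0$. Hence $(A_2Q_1)(\zeta,\bar\zeta)=0$. So $\partial\Omega$ lies in an algebraic curve, and $\Omega$ is semi-algebraic.

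**Necessity in part 1.** By Theorem B, $\Omega$ is dividing. Let $n_k$ be the degree of $x$ on $X_k$. Let $\nu_k(\zeta)$ be the number of points of $x^{-1}(\zeta)$ in $X_k^+$, counted with multiplicity. It is constant on $\Omega$ and on each hole.

Cross from $\Omega$ into a hole at a boundary point outside $B$. Exactly one point of the fibre crosses $X(\mathbb R)$, and it leaves $X^+$. So each hole $H$ has a unique *type* $i$, characterized by

$$\nu_i(H)=\nu_i(\Omega)-1,\qquad \nu_k(H)=\nu_k(\Omega)\quad(k\ne i).$$

Every type occurs, so $1\le\nu_k(\Omega)\le n_k$ for all $k$.

A rational function has trivial monodromy. Since the $S_j$ are distinct, Theorem A(3) gives $N_\alpha(P_j)=0$ for all $j$ and all loops $\alpha$ based in $U$. Any two fibre points in the same $X_k$ are joined by a lift of such a loop, so they lie in the same half. Thus $\nu_k(U)\in\{0,n_k\}$. If $U$ has type $i$, this means

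$$\nu_i(\Omega)=1,\qquad \nu_k(\Omega)=n_k\quad(k\ne i).\tag{6}$$

Put $X_k^-=\sigma X_k^+$. By (6), the restrictions of $x$ to $X_i^+$ and to each $X_k^-$, $k\neq i$, are at most one-to-one over the complement of $\partial\Omega$. Being open maps, they are injective. Their images are quadrature domains, with $S=y\circ x^{-1}$, because $y=\bar x$ on $X(\mathbb R)$.

For $k\ne i$, the connected open set $x(X_k^-)$ misses $\Omega$, and hence $\overline\Omega$. It is the union of the holes of type $k$, so it is a single hole. Off $\partial\Omega$, the set $D_0=x(X_i^+)$ is the union of $\Omega$ and these holes.

**Sufficiency in part 1.** As oriented chains, $\partial\Omega=\partial D_0-\sum_{k\ge1}\partial D_k$. All these domains are disjoint from $U$. Let $D$ be one of them, with Schwarz function $S$, which is algebraic. For $z,\bar w\in U$ the residue theorem gives

$$-\frac1{2\pi i}\int_{\partial D}\frac{dS}{(\zeta-z)(S-w)}=\sum_{\zeta\in D\cap\mathbb C}\frac{\operatorname{ord}_\zeta(S-w)}{z-\zeta}.$$

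By (2), $E$ is rational in $z$ for each $w$. Since $E(z,w)=\overline{E(\bar w,\bar z)}$, it is also rational in $w$ for each $z$. A holomorphic function on a product domain that is rational in each variable separately is rational [BM, Chapter IX].

**Parts 2 and 3.** Sufficiency in part 2 follows from part 1, since round discs are quadrature domains.

Conversely, suppose $E$ is rational for every hole. If $r=1$, the construction above gives $\Omega\subset D_0\subset\overline\Omega$, so $\Omega=D_0$ is a quadrature domain.

If $r\ge2$, apply (6) to holes of different types. This gives $n_k=1$ for every $k$. So $x$ identifies $X_k$ with the sphere and $\sigma$ with reflection in a circle. Every hole $x(X_k^-)$ is then a round disc. This proves part 2.

In this last case, Theorem A(2) shows that the rational function belonging to $U$ has order $1-2\nu_k(U)$ along the $k$-th component of $V$. This order is $1$ if $U$ has type $k$, and $-1$ otherwise. Different holes therefore give different rational functions, which proves part 3. ∎

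## 7. Proof of Theorem E

Put

$$F_1=adF-(adF)_{a=\infty}-(adF)_{d=\infty}+(adF)_{a=d=\infty}.$$

Theorem 5.1 of [P2] states that $E=E_g$ for some measurable $g:\mathbb D\to[0,1]$ if and only if $F\succeq F_1\succeq0$. It therefore suffices to derive these inequalities from $F\succeq0$. We carry out Putinar's operator construction without assuming boundedness. We then use the standard log-convexity argument for hyponormal operators.

Factor $F(a,b;c,d)=\langle\rho(a,b),\rho(\bar d,\bar c)\rangle$, where $\rho$ is holomorphic with values in a Hilbert space. Since $F$ vanishes when any variable is infinite,

$$\rho=\sum_{m,n\ge0}e_{mn}a^{-m-1}b^{-n-1},\qquad \|e_{mn}\|\le C_RR^{m+n}\quad\text{for every }R>1.$$

Let $H_0$ be the algebraic span of the $e_{mn}$, and put $\xi=e_{00}$. Define $T$ and $T^\#$ on these vectors by comparing coefficients in

$$T\rho=a\rho-(a\rho)_{a=\infty},\qquad T^\#\rho=b\rho-E(a,b)\,(b\rho)_{b=\infty}.$$

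In particular $Te_{mn}=e_{m+1,n}$. Direct substitution of the definition of $F$ gives

$$bF-E(a,b)(bF)_{b=\infty}=dF-(dF)_{d=\infty}.$$

This says that $\langle T^\#e_{mn},e_{kl}\rangle=\langle e_{mn},Te_{kl}\rangle$. Hence both maps respect linear relations among the $e_{mn}$, and they define mutually adjoint operators on $H_0$.

The definitions also give

$$(T^\#-b)(T-a)\rho=\xi,\qquad (T-a)(T^\#-b)\rho=E\xi,$$

and $\langle\rho,\xi\rangle=(cdF)_{c=d=\infty}=1-E$. So $[T^\#,T]v=\langle v,\xi\rangle\xi$, and $\|T^\#v\|\le\|Tv\|$ on $H_0$. It follows that

$$\|Tv\|^2=\langle T^\#Tv,v\rangle\le\|T^2v\|\,\|v\|.$$

Thus the sequence $\|T^kv\|$ is log-convex. For a unit vector $v\in H_0$ and every $R>1$ we get

$$\|Tv\|^k\le\|T^kv\|\le C_{R,v}R^k\qquad(k\ge1).$$

Hence $T$ is a contraction. Since $F$ and $F_1$ are the Gram kernels of $\rho$ and $T\rho$, we conclude that $F\succeq F_1\succeq0$. ∎
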